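\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathcal N}
\newcommand{\orbit}{\mathcal O}
\newcommand{\cell}{\bar{\mathcal C}}
\newcommand{\chamber}{\mathfrak C}
\newcommand{\sz}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimal points of canonical left cells}
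\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the point of minimal length in the region of every canonical left cell of an affine Weyl group of classical type. It is unique, and it is the infinitesimal character of the canonical quantization of the nilpotent orbit indexing the cell. This extends a theorem of Gunnells and Sommers from type $A$ and proves their conjecture on these points in types $B$, $C$ and $D$. In the exceptional types we prove the same result for a class of orbits containing all even orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $\Lg$ the Lie algebra of dual type. Lusztig \cite{L4} attached a nilpotent orbit $\orbit\subset\Lg$ to each two-sided cell in the affine Weyl group of $\g$. The dominant alcoves in that cell make up the canonical left cell of Lusztig and Xi \cite{LX}. The dominant chamber is thereby divided into closed regions $\cell_\orbit$, one for each orbit.

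Gunnells and Sommers \cite{GS} studied another division of the chamber, into $N$-regions indexed by the nilpotent orbits of $\g$. They proved that the closure of an $N$-region has a unique shortest point, namely half of the Dynkin element of its orbit. In type $A$ the two divisions agree, so their theorem locates the shortest point of each $\cell_\orbit$. In other types the divisions differ. On the evidence of rank two, they conjectured \cite[\S5]{GS} that $\cell_\orbit$ always has a unique shortest point, and that the maximal ideal of $\mathbf U(\Lg)$ with this infinitesimal character is completely prime and has associated variety $\bar\orbit$. They also expected the point to be half of a Dynkin element exactly when $\orbit$ is special.

We prove both statements in all classical types, and we identify the point. It is the infinitesimal character $\gamma_\orbit$ of the canonical quantization of $\C[\orbit]$, in the sense of Losev, Mason-Brown and Matvieievskyi \cite{LMM}. In the exceptional types we prove the conjecture for the orbits having what we call property S. These include the even orbits, and hence all orbits whose cells are finite. They also include the minimal orbits of $F_4$, $E_6$, $E_7$ and $E_8$, which settles the prediction of \cite{GS} about the Joseph ideal. We do not settle the exceptional orbits without property S.

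Two earlier results are close to ours. Mason-Brown, Matvieievskyi and Yu \cite{MMY} characterize certain unipotent infinitesimal characters as the shortest weights in sets attached to special Lusztig--Achar data. They note the resemblance to the conjectures of \cite{GS}, but their sets are not cell regions. Chmutova and Ostrik \cite{CO} compute the distinguished involution in a canonical cell when the orbit closure is resolved by the cotangent bundle of a flag variety, and in many cases of small rank. Related computations are in \cite{AS,Wo}. The complete primality and maximality of the ideals we meet are due to \cite{LMM,MM}, after work of McGovern \cite{Mc2} in the classical types. What is new here is a sharp lower bound valid at every point of the cell. Its proof rests on Bezrukavnikov's description of cells by coherent sheaves \cite{Be}.

The paper is arranged as follows. Section 2 contains the definitions and the main theorem. In section 3 we prove an upper and a lower bound, valid in every type, which meet when property S holds. Section 4 gives criteria for property S. That property fails for infinitely many classical orbits, and in section 5 we treat them by restriction to a Levi subalgebra. The last section returns to Dynkin elements and records what remains open.

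\section{Main Theorem}

Let $H$ be the adjoint group of $\Lg$, with maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. Let $\n$ be the nilradical of the Lie algebra of $B$, and let $\N\subset\Lg$ be the nilpotent cone. Unless we say otherwise, an orbit is an $H$-orbit in $\N$. Let $Q$ be the root lattice of $\Lg$, which is the coroot lattice of $\g$. Give $V=Q\otimes\mathbf R$ a $W$-invariant inner product, and let $\chamber$ be the closed dominant chamber.

The affine Weyl group $W_a=W\ltimes Q$ acts on $V$ on the left, with fundamental alcove $A$. Let $W^+=\{w\in W_a\mid wA\subset\chamber\}$. Write $\orbit_w$ for the orbit attached to the two-sided cell of $w$, and set
$$\cell_\orbit=\bigcup_{w\in W^+,\ \orbit_w=\orbit}w\bar A .$$
This is the region considered in \cite{GS}. With our convention for the action, the elements $w$ in the union form a right cell, whose inverse is the canonical left cell \cite{LX}.

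For $\nu\in V$ let $M(\nu)$ be the Verma module for $\Lg$ of highest weight $\nu-\rho$, and $L(\nu)$ its simple quotient. For $x\in\chamber$, the annihilator $J(x)$ of $L(x)$ is the maximal ideal with infinitesimal character $x$.

The algebra $\C[\orbit]$ has a canonical filtered quantization $\mathcal A$ \cite{LMM}. It is a Harish-Chandra bimodule, isomorphic to $\C[\orbit]$ as an $H$-module. We use the following results of \cite{LMM,MM}.
\begin{itemize}
\item[(Q1)] The kernel of $\mathbf U(\Lg)\to\mathcal A$ is a completely prime maximal ideal with associated variety $\bar\orbit$. It equals $J(\gamma_\orbit)$ for a unique $\gamma_\orbit\in\chamber$.
\item[(Q2)] If $\orbit$ is birationally induced from an orbit $\orbit_L$ in a Levi subalgebra, then $\gamma_\orbit$ is $W$-conjugate to $\gamma_{\orbit_L}$.
\item[(Q3)] The simple $H$-equivariant Harish-Chandra bimodules killed by $J(\gamma_\orbit)$ on both sides are indexed by the irreducible representations of a quotient of $A(\orbit)$, the component group of the centralizer $H_e$ of $e\in\orbit$.
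\end{itemize}
A Chevalley involution preserves every orbit. Hence $-\gamma_\orbit\in W\gamma_\orbit$.

For $\mu\in Q$ let $[\mu]$ denote the $H$-module $\Ind_T^H\mu$. It depends only on $W\mu$, and the $[\mu]$ with $\mu$ dominant are linearly independent. The module $\C[\orbit]$ is a finite integer combination of them \cite{Mc1}. We say that $\mu$ \emph{occurs} in $\C[\orbit]$ if the coefficient of $[\mu]$ is not zero.

\begin{defn}
The orbit $\orbit$ has {\bf property S} if $2\gamma_\orbit$ lies in $Q$ and occurs in $\C[\orbit]$.
\end{defn}

\begin{thm}\label{main}
Let $\orbit$ be a nilpotent orbit in $\Lg$. Assume that $\Lg$ is classical, or that $\orbit$ has property S. Then $\gamma_\orbit\in\cell_\orbit$, and
\begin{equation}\label{half}
(x,\gamma_\orbit)\geq(\gamma_\orbit,\gamma_\orbit)\quad\text{for all }x\in\cell_\orbit .
\end{equation}
Thus $\gamma_\orbit$ is the unique point of minimal length in $\cell_\orbit$. The maximal ideal attached to this point is completely prime and has associated variety $\bar\orbit$.
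\end{thm}

Note that \eqref{half} is equivalent to $\sz{x}^2\geq\sz{\gamma_\orbit}^2+\sz{x-\gamma_\orbit}^2$.

\section{Two bounds}

Let $C_w=\sum_{v\leq w}P_{v,w}(1)\,v$ be the Kazhdan--Lusztig basis of $\Z[W_a]$. Define a linear map
$$\phi:\Z[W_a]\to\Z[Q],\qquad \phi(v)=(-1)^{l(v)}e^{v^{-1}(0)},$$
and put $f_w=\phi(C_w)$. This identifies $\Z[Q]$ with the antispherical module. We have $f_w=0$ for $w\notin W^+$, and the other $f_w$ form a basis. For $v,w\in W^+$, the exponent $v^{-1}(0)$ appears in $f_w$ only if $v\leq w$, and its coefficient is $\pm1$ if $v=w$. For $g\in\Z[Q]$, let $\supp g$ be its set of exponents and let $g^*$ be its image under $e^\mu\mapsto e^{-\mu}$.

Line bundles identify $\Z[Q]$ with $K^B(\n)=K^H(H\times_B\n)$. For a closed $H$-stable set $Z\subset\N$, let $I_Z\subset\Z[Q]$ be the ideal spanned by the classes of sheaves supported on $\n\cap Z$. Taking sections identifies $K^H(\N)$ with the span of the $[\mu]$. The direct image along the Springer resolution is then the map $\pi:e^\mu\mapsto[\mu]$; see \cite{Os}. The next two facts are contained in \cite[Theorems 1 and 4, Corollary 1, Proposition 1]{Be}.
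\begin{itemize}
\item[(B1)] The $f_w$ with $w\in W^+$ and $\orbit_w\subset Z$ form a basis of $I_Z$. The order on two-sided cells is the closure order on orbits.
\item[(B2)] We have $\pi(f_z)=0$ unless $z$ is minimal in $WzW$. The remaining $\pi(f_z)$ form a basis of $K^H(\N)$. Up to sign, $\pi(f_z)$ is the class of a complex supported on $\bar\orbit_z$ whose restriction to $\orbit_z$ is an irreducible equivariant vector bundle, and distinct $z$ give distinct bundles. If $d$ is the distinguished involution in $W^+$ with $\orbit_d=\orbit$, then $\pi(f_d)=\pm\C[\orbit]$.
\end{itemize}
By (B1), $I_Z$ is stable under the affine action of $W_a$ on exponents. Using a Chevalley involution, we see that it is also stable under $*$. So the sign conventions for line bundles will not matter. Statement (B1) extends to semisimple $\Lg$, since restriction to the two factors shows that $I_{Z_1\times Z_2}=I_{Z_1}\otimes I_{Z_2}$.

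Write $x'\preceq x$ if $x'\in\conv(Wx)$. Let $\bar v\in W$ be the linear part of $v\in W_a$, so that
\begin{equation}\label{affine}
v(y)=\bar v\,(y-v^{-1}(0)).
\end{equation}

\begin{lem}\label{bruhat}
If $y\in\bar A$ and $v\leq w$, then $v(y)\preceq w(y)$. Hence $y-\mu\preceq w(y)$ for all $\mu\in\supp f_w$.
\end{lem}

\begin{proof}
We may assume that $v=sw$, where $s$ is the reflection in a hyperplane $\alpha=k$ with $\alpha<k$ on $A$ and $\alpha>k$ on $wA$. Put $x=w(y)$. Then $0\leq k\leq\alpha(x)$, so $v(y)=x-(\alpha(x)-k)\alpha^\vee$ lies on the segment from $x$ to $s_\alpha x$. The second statement follows from \eqref{affine}.
\end{proof}

\begin{lem}\label{hull}
Let $\orbit$ be open in $Z$, let $g\in I_Z\setminus I_{Z\setminus\orbit}$, and let $y\in V$. Then $\cell_\orbit$ meets the convex hull of $W(y-\supp g)$.
\end{lem}

\begin{proof}
Moving $g$ and $y$ by the same element of $W_a$, we may assume $y\in\bar A$. Write $g=\sum a_wf_w$. By (B1) there is a $w$ with $a_w\neq0$ and $\orbit_w=\orbit$. Choose $w'\geq w$ maximal subject to $a_{w'}\neq0$. Then $w'^{-1}(0)\in\supp g$, so $w'(y)\in W(y-\supp g)$. The point $w(y)\preceq w'(y)$ is as required.
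\end{proof}

We can now prove the upper bound.

\begin{prop}\label{upper}
Suppose $x\in\chamber$ and $J(x)$ has associated variety $\bar\orbit$. Then $\cell_\orbit$ contains a point $x'\preceq x$.
\end{prop}

\begin{proof}
Take the associated graded module of $L(x)$ for the standard filtration, and twist it so that its highest weight is zero. This is a $B$-equivariant coherent sheaf on $\n$. Its class $g$ satisfies $\supp g\subset Wx-x$, because the character of $L(x)$ is a combination of those of the $M(ux)$, $u\in W$. Its support lies in $\n\cap\bar\orbit$ and has dimension $\frac12\dim\orbit$; see \cite{Jo2}.

The class of a nonzero $T$-equivariant sheaf on $\n$ vanishes at $1\in T$ to order exactly the codimension of its support. Since $\dim(\n\cap\orbit')=\frac12\dim\orbit'$ for every orbit $\orbit'$, all elements of $I_{\bar\orbit\setminus\orbit}$ vanish to higher order than $g$. Now apply Lemma \ref{hull} to $g^*$ and $y=x$.
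\end{proof}

The lower bound comes from the distinguished involution. It is a bound on a difference of two conjugates of $x$, as is the estimate in \cite[\S3]{GS}, which goes back to \cite{BV2}.

\begin{prop}\label{lower}
If $\mu$ occurs in $\C[\orbit]$ and $x\in\cell_\orbit$, then $\mu=x'-x''$ for some $x',x''\preceq x$.
\end{prop}

\begin{proof}
The set $K=\conv(Wx)-\conv(Wx)$ is convex and $W$-stable. Write $x=w(y)$ with $y\in\bar A$, $w\in W^+$ and $\orbit_w=\orbit$. Let $d$ be as in (B2). It lies in the right cell of $w$, so $C_d$ appears in $C_wC_{w^{-1}}$ \cite{L2}. The structure constants and the $P_{v,w}(1)$ are nonnegative. Therefore $d=v_1v_2^{-1}$ for some $v_1,v_2\leq w$. By \eqref{affine} and Lemma \ref{bruhat},
$$d(0)=v_1(y)-\bar v_1\bar v_2^{-1}\bigl(v_2(y)\bigr)\in K .$$
By (B2), $\mu$ is $W$-conjugate to $v^{-1}(0)$ for some $v\leq d$. As $v^{-1}\leq d$, Lemma \ref{bruhat} gives $\mu\preceq d(0)$. So $\mu\in K$.
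\end{proof}

It is now enough to prove \eqref{half}. Indeed, by (Q1) and Proposition \ref{upper}, some point of $\cell_\orbit$ has length at most $\sz{\gamma_\orbit}$, and \eqref{half} forces that point to be $\gamma_\orbit$.

\begin{proof}[Proof of Theorem \ref{main} under property S]
Let $\gamma=\gamma_\orbit$ and $x\in\cell_\orbit$. Write $2\gamma=x'-x''$ as in Proposition \ref{lower}. Since $x$ and $\gamma$ are dominant and $-\gamma\in W\gamma$,
$$2(\gamma,\gamma)=(x',\gamma)+(x'',-\gamma)\leq2(x,\gamma).\qedhere$$
\end{proof}

\section{Property S}

In this section $\Lg$ may be semisimple. Put $\gamma=\gamma_\orbit$. Let $W_\gamma=\{u\in W\mid u\gamma-\gamma\in Q\}$ be its integral Weyl group and $W_0$ its stabilizer. If $\nu'\in W_\gamma\gamma$ and $L(\nu')$ has character $\sum a_\nu\operatorname{ch}M(\nu)$, we call $\sum a_\nu e^\nu\in\C[W_\gamma\gamma]$ the \emph{numerator} of $L(\nu')$. Let $\mathcal B$ be the span of the numerators of those $L(\nu')$ whose annihilator is $J(\gamma)$. We recall two standard facts.
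\begin{itemize}
\item[(H1)] The exact functor $\mathcal L(M(\gamma),-)$ of locally finite maps takes $M(\nu)$ to a bimodule isomorphic to $[\nu-\gamma]$ as an $H$-module. It takes $L(\nu)$ to zero or to a simple bimodule with left annihilator $\operatorname{Ann}L(\nu)$. Every simple $H$-equivariant Harish-Chandra bimodule with infinitesimal character $\gamma$ on both sides is obtained from some $L(\nu)$ with $\nu\in W_\gamma\gamma$. See \cite{BG} and \cite[Chapters 6, 7]{Ja}.
\item[(H2)] The space $\mathcal B$ is $W_\gamma$-stable, and $\mathcal B\otimes\sgn$ is the truncated induction, with respect to Lusztig's $a$-function, of the sign character of $W_0$. In particular, for each constituent $\sigma$ of $\mathcal B$, the number $a(\sigma\otimes\sgn)$ equals the number of reflections in $W_0$. See \cite{BV1} and \cite[\S\S3, 5]{BV2}.
\end{itemize}
Applying (H1) to the composition factors of $\mathcal A$, we get
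\begin{equation}\label{char}
\C[\orbit]=\sum_{\nu\in W_\gamma\gamma}a_\nu[\nu-\gamma],\qquad\text{where }\ \sum a_\nu e^\nu\in\mathcal B\ \text{ and }\ a_\gamma=1 .
\end{equation}
The last equality holds because $a_\gamma$ is the multiplicity of the trivial representation. Only $\nu=-\gamma$ can give a term of length $2\sz\gamma$. So property S says exactly that $a_{-\gamma}\neq0$.

\begin{lem}\label{connected}
If $2\gamma\in Q$ and $A(\orbit)$ is trivial, then $\orbit$ has property S.
\end{lem}

\begin{proof}
We have $-\gamma\in W_\gamma\gamma$. Since $\mathcal B$ is nonzero and $W_\gamma$-stable, some $L(\nu)$ with annihilator $J(\gamma)$ has $e^{-\gamma}$ in its numerator. Then $2\gamma$ occurs in the bimodule $X=\mathcal L(M(\gamma),L(\nu))$, which is therefore nonzero and simple. Its two annihilators have the same associated variety, so both equal $J(\gamma)$. By (Q3), every composition factor of $\mathcal A$ is isomorphic to $X$.
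\end{proof}

The next lemma extends the argument of \cite[\S3.1]{CO}, where $\orbit_L$ is the zero orbit.

\begin{lem}\label{induce}
If $\orbit$ is birationally induced from an orbit $\orbit_L$ with property S, then $\orbit$ has property S.
\end{lem}

\begin{proof}
Let $P$ be a parabolic subgroup with Levi factor $L$ and nilradical $\mathfrak u$. The map
$$H\times_P(\operatorname{Spec}\C[\orbit_L]\times\mathfrak u)\to\operatorname{Spec}\C[\orbit]$$
is proper and birational, and both varieties have rational singularities \cite{Hi}. So $\C[\orbit]$ is the Euler characteristic of the structure sheaf of the source, which is $\Ind_L^H\C[\orbit_L]$. By \eqref{char}, the expansion of $\C[\orbit_L]$ has just one term of length $2\sz{\gamma_{\orbit_L}}$. That term cannot cancel after induction, and (Q2) finishes the proof.
\end{proof}

\begin{prop}\label{list}
Property S holds for all even orbits, for all orbits in type $A$, and for the minimal orbits of $F_4$, $E_6$, $E_7$ and $E_8$.
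\end{prop}

\begin{proof}
The zero orbit has $\gamma=\rho$, so Lemma \ref{connected} applies to it. Even orbits and orbits in type $A$ are birationally induced from zero orbits. For the four minimal orbits, $A(\orbit)$ is trivial and $J(\gamma)$ is the Joseph ideal, whose infinitesimal character is listed in \cite{Jo1}. In type $E$ it is $\rho$ minus the fundamental weight of the branch node, and in type $F_4$ it is half of an integral weight. In each case $2\gamma\in Q$.
\end{proof}

\section{The classical types}

Let $\Lg$ be $\spp_{2n}$, $\so_{2n+1}$ or $\so_{2n}$, with the usual coordinates on $V=\mathbf R^n$. Let $\orbit$ have partition $p_1\geq p_2\geq\cdots$, extended by zeros. Very even orbits are covered by Proposition \ref{list}, and we exclude them in this section.

Call a part \emph{paired} if it is odd, in the symplectic case, or even (possibly zero), in the orthogonal case. A \emph{run} is a maximal interval $[s,t]$ of indices whose parts are paired. In a run we have $p_s=p_{s+1}$, $p_{s+2}=p_{s+3}$, and so on, and a finite run has even length. In the orthogonal case the last run is infinite. A run is \emph{inner} if $s>1$ and $t<\infty$. To an inner run we attach the set
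$$D[s,t]=\{s-1,\,s+1,\,\dots,\,t-2,\,t\}.$$
The sets attached to different runs lie in disjoint intervals.

Let $c_1\geq c_2\geq\cdots$ be the column lengths of the partition. We modify them as follows.
\begin{itemize}
\item For each run with $t<\infty$, replace the length $t$ of column $p_t$ by $t+1$.
\item For each run with $s>1$, replace the length $s-1$ of column $p_s+1$ by $s-2$.
\end{itemize}
Call the resulting numbers $m_1,m_2,\dots$ the \emph{strings} of $\orbit$. The unmodified columns of any given length are even in number. The nonzero coordinates of $2\gamma_\orbit$ are the positive numbers in the list
\begin{equation}\label{formula}
m_r-1,\ m_r-3,\ m_r-5,\ \dots\qquad(r=1,2,\dots).
\end{equation}
For birationally rigid orbits this is the formula of \cite[Chapter 8]{LMM}. The general case follows from (Q2), since adding two columns of length $c$ is birational induction with a factor $\mathfrak{gl}_c$.

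Put $\gamma=\gamma_\orbit$. Let $n_i$ be the number of coordinates of $2\gamma$ equal to $i$, and let $N_j=\sum_{i\geq j}n_i$. Let $\epsilon=1$ if some run starts at $1$, and $\epsilon=0$ otherwise. Adding up the strings, we find that the number of odd strings is
\begin{equation}\label{odd}
2n_0+\epsilon\ \text{ for }\spp_{2n}\text{ and }\so_{2n+1},\qquad 2n_0-1+\epsilon\ \text{ for }\so_{2n}.
\end{equation}
In particular $\gamma_n=0$ for $\so_{2n}$.

For $x\in V$, let $S_N(x)$ be the sum of the $N$ largest of the numbers $|x_i|$. This function is convex and invariant under signed permutations. We shall prove the following sharper form of \eqref{half}.

\begin{prop}\label{major}
We have $S_N(x)\geq S_N(\gamma)$ for all $x\in\cell_\orbit$ and all $N\leq n$.
\end{prop}

The first lemma finds the part of $2\gamma$ that still occurs in $\C[\orbit]$ when property S fails.

\begin{lem}\label{symbols}
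Let $j\geq1$. Suppose that for every inner run, $D[s,t]$ has an even number of elements $\geq j$. Then $\mu=(2\gamma_1,\dots,2\gamma_{N_j},0,\dots,0)$ occurs in $\C[\orbit]$. Consequently $S_N(x)\geq S_N(\gamma)$ for all $x\in\cell_\orbit$ and $N\leq N_j$.
\end{lem}

\begin{proof}
For $i\geq1$, let $\theta_i$ act on the signed permutations of $\gamma$ by negating all coordinates of absolute value $i/2$. Put $\theta=\prod_{i\geq j}\theta_i$. We claim that $\theta$ acts on $\mathcal B$ by a scalar.

Granting this, \eqref{char} gives $a_{\theta\gamma}=\pm1$, and $\theta\gamma-\gamma=-\mu\in W\mu$. Suppose that $\nu-\gamma\in W\mu$ for some $\nu\in W_\gamma\gamma$. Then $S_{N_j}(\nu-\gamma)=2S_{N_j}(\gamma)$. The first $N_j$ coordinates of $\gamma$ are strictly larger than the others, so $\nu_l=-\gamma_l$ for $l\leq N_j$. The other coordinates of $\nu-\gamma$ must vanish, so $\nu=\theta\gamma$. Hence $\mu$ occurs. The last assertion of the lemma follows from Proposition \ref{lower}, which gives $S_N(\mu)\leq2S_N(x)$.

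We turn to the claim. The group $W_\gamma$ is a product of two Weyl groups of type $B$ or $D$. One acts on the coordinates $i/2$ with $i$ even, and the other on those with $i$ odd. By (H2) we may treat the factors separately. Fix one of them, let $i\geq1$ range over the corresponding parity, and let $z$ be the number of zero coordinates on which it acts. Thus $z=n_0$ or $z=0$.

Consider the permutation module on all signed permutations of this part of $\gamma$. In the notation of bipartitions, $\Ind_{S_m}^{B_m}1=\bigoplus_b(m-b;b)$, and $-1$ acts on $(m-b;b)$ by $(-1)^b$. So the permutation module is the direct sum, over all sequences $\mathbf b=(b_i)$, of the modules $U_{\mathbf b}$ induced from
$$1\otimes\bigotimes_i(n_i-b_i;b_i)\quad\text{on}\quad B_z\times\prod_iB_{n_i}.$$
On $U_{\mathbf b}$ the operator $\theta_i$ acts by $(-1)^{b_i}$.

We use Lusztig's symbols \cite[4.5, 4.6]{L1}, of the type of our factor and of a fixed large size. Up to a constant, the $a$-value of a symbol is the sum, over all pairs of entries, of the smaller entry. By Pieri's rule, the symbol of any constituent of $U_{\mathbf b}\otimes\sgn$ is obtained from the symbol of $(\emptyset;1^z)$ in a sequence of steps. At step $i$ we add $1$ to $b_i$ entries of the top row and to $n_i-b_i$ entries of the bottom row. This raises $a$ by at least $\binom{n_i}2$. Equality holds only if no raised entry was smaller than an entry that is not raised. By (H2), for a constituent of $\mathcal B$ equality holds at every step.

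Take the steps in increasing order of $i$. As $n_i\geq n_{i+2}$, the sets of raised entries are then nested. So the entries of the initial symbol can be listed in weakly decreasing order in such a way that step $i$ raises the first $n_i$ of them. This list is unique up to exchanging two equal entries, which lie in different rows. Call $l\geq1$ a \emph{tie} if the entries in positions $l$ and $l+1$ are equal. The exchange at $l$ changes $b_i$ by $\pm1$ if $n_i=l$, and does not change it otherwise. The claim therefore reduces to the following statement:
\begin{equation}\label{ties}
\text{for each tie $l$, the number of $i\geq j$ with $n_i=l$ is even.}
\end{equation}

The bottom row of the initial symbol is $\{0,\dots,k\}\setminus\{k-z\}$ for some large $k$. Its top row is $\{0,\dots,k\}$ in type $B$ and $\{0,\dots,k-1\}$ in type $D$. So in type $B$ the ties are the odd $l<2z$ and the even $l>2z$. In type $D$ they are the even $l<2z$ and the odd $l>2z$. Now $n_i$ counts the strings $m>i$ with $m\equiv i+1\pmod2$, so for $i$ even it is bounded by \eqref{odd}. This gives the table below.
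$$\begin{array}{l|l|c|l}
\Lg&i&\text{type}&n_i\text{ is a tie when it is}\\ \hline
\spp_{2n},\ \so_{2n}&\text{odd}&D&\text{odd}\\
\spp_{2n},\ \so_{2n+1}&\text{even}&B&\text{odd and not }2n_0+1\\
\so_{2n+1}&\text{odd}&B&\text{even and not }0\\
\so_{2n}&\text{even}&D&\text{even and not }0\text{ or }2n_0
\end{array}$$

Only the modified strings affect the parity of $n_i$. There are three kinds of runs to consider.
\begin{itemize}
\item An inner run changes the parity exactly when $i\in D[s,t]$.
\item A run $[1,t]$ changes it exactly when $i$ is even and $i\leq t$. For such $i$ every odd string exceeds $i$. By \eqref{odd}, $n_i$ is then the excluded value $2n_0+1$ or $2n_0$.
\item The run $[s,\infty)$ matters only in the last two rows of the table. There it changes the parity for all $i\leq s-3$, and $n_i=0$ for all larger $i$.
\end{itemize}
It follows in every row that $n_i$ can be a tie only if $i$ lies in some $D[s,t]$. Moreover $n_i$ is constant on $D[s,t]$, because no string equals any of $s,s+2,\dots,t-1$. So for a tie $l$, the set of $i$ with $n_i=l$ is a disjoint union of sets $D[s,t]$. The hypothesis now gives \eqref{ties}.
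\end{proof}

The second lemma removes two parts from the partition. Let $[s,t]$ be an inner run of length at least $4$, and put $k=p_t$. Deleting the parts $p_{t-1}=p_t=k$ gives an orbit $\orbit'$, not very even, in the simple algebra $\g'$ of the same type and of rank $n-k$. Its strings are the $m_r-2$ for $r\leq k$ and the $m_r$ for $r>k$. We also have $m_r\geq t$ for $r\leq k$. Put
$$E=\sum_{r\leq k}(m_r-1),\qquad\eta(x)=x_1+\dots+x_k .$$

\begin{lem}\label{strip}
For each $x\in\cell_\orbit$ there is a point $x'\preceq x$ with $|\eta(x')|\geq E/2$ and $(x'_{k+1},\dots,x'_n)\in\cell_{\orbit'}$.
\end{lem}

\begin{proof}
Let $M\subset H$ be the standard Levi subgroup with Lie algebra $\m=\mathfrak{gl}_k\oplus\g'$. Its center is the image of the cocharacter $\eta$, and its root lattice is $Q_M=Q\cap\ker\eta$. We mark the objects attached to $M$ by an index $M$. Choose $e\in\orbit\cap\m$ regular in $\mathfrak{gl}_k$ and with $\g'$-component in $\orbit'$. The set $\orbit\cap\m$ is the fixed locus of $\eta$ in $\orbit$. It is smooth, with tangent space $[\m,e]$ at $e$. So $Me$ is open in $Y=\bar\orbit\cap\m$. Put $Z=Y\setminus Me$.

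\emph{Step 1: restriction to $\m$.} Derived restriction from $\Lg$ to $\m$ defines a map $\iota^*:K^H(\N)\to K^M(\N_M)$. We show that
\begin{equation}\label{restrict}
|W_M|\;\iota^*\pi(g)=\sum_{u\in W}\pi_M(ug)\qquad\text{for }g\in\Z[Q].
\end{equation}
Given a class equivariant also under dilations, multiply its graded character by $\prod_\alpha(1-qe^\alpha)$, taken over all roots of $\Lg$. For the standard lift of $[\mu]$, the Weyl character formula gives
$$\sum_{u\in W}u\Bigl(e^\mu\prod_{\alpha>0}\frac{1-qe^{-\alpha}}{1-e^{-\alpha}}\Bigr).$$
These lifts span the graded Grothendieck group over $\Z[q^{\pm1}]$ \cite{Os}. Setting $q=1$ therefore defines an injective map $\kappa$ on $K^H(\N)$, with $\kappa[\mu]=\sum_{u\in W}e^{u\mu}$. The same construction gives $\kappa_M$. By the Koszul resolution, $\iota^*$ multiplies graded characters by $\prod(1-qe^\alpha)$, taken over the roots not in $\m$. Thus $\kappa_M\iota^*=\kappa$, which proves \eqref{restrict}.

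\emph{Step 2: the fiber at $e$.} A class $\xi$ supported on $\bar\orbit$ restricts on $\orbit$ to a virtual representation $\xi_e$ of $H_e$. This is well defined by (B2). Likewise $\iota^*\xi$ is supported on $Y$ and gives a virtual representation of $M_e$. The varieties $\orbit$ and $\m$ meet cleanly at $e$. The excess space is $\Lg/([\Lg,e]+\m)$, which is dual to $F=\Lg_e/\m_e$. Hence
\begin{equation}\label{excess}
(\iota^*\xi)_e=\xi_e|_{M_e}\cdot\sum_i(-1)^i\Lambda^iF .
\end{equation}

We grade representations of $M_e$ by the action of $\eta$. The degrees in $F$ are symmetric about zero, and zero is not among them. The part of degree $1$ has dimension $\sum_i\min(k,p'_i)=\sum_{r\leq k}(c_r-2)$, where the $p'_i$ are the parts of $\orbit'$. The part of degree $2$ is the kernel of $e$ on $S^2\C^k$ in the symplectic case, of dimension $(k+1)/2$. In the orthogonal case it is the kernel on $\Lambda^2\C^k$, of dimension $k/2$. On the other hand, $\sum_{r\leq k}(m_r-c_r)$ equals $1$ in the symplectic case and $0$ in the orthogonal case. So the positive degrees in $F$ add up to $E$.

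The last factor of \eqref{excess} thus has extreme degrees $E$ and $-E$, and its extreme terms are, up to sign, one-dimensional representations. Therefore, if $\xi_e|_{M_e}\neq0$, then $(\iota^*\xi)_e$ has a nonzero component in some degree of absolute value at least $E$.

\emph{Step 3: the class attached to $x$.} Write $x=w(y)$ with $y\in\bar A$, $w\in W^+$ and $\orbit_w=\orbit$. By \eqref{affine},
$$\xi:=\pi(f_wf_w^*)=\pi\phi(C_wC_{w^{-1}}).$$
This is a combination of classes $\pi(f_v)$ with $\orbit_v\subset\bar\orbit$, and the distinguished involution $d$ has nonzero coefficient. By (B2), $\xi_e\neq0$. The parts equal to $k$ contribute a symplectic group as a factor of the reductive part of $H_e$, and $\eta$ takes values in that factor. So every semisimple element of $H_e$ is conjugate in $H_e$ to one commuting with $\eta$, that is, to an element of $M_e$. Comparing characters, we get $\xi_e|_{M_e}\neq0$.

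\emph{Step 4: slicing.} For $u\in W$, write $uf_w=\sum_ag_{u,a}$, where $\eta$ takes the value $a$ on $\supp g_{u,a}$. We have $uf_w\in I_{\bar\orbit}$. Restricting sheaves from $\n$ to $\n\cap\m$ and decomposing them under $\eta$, we see that each $g_{u,a}$ lies in the ideal $I^M_Y\Z[Q]$.

By \eqref{restrict} and Steps 2 and 3, there are $u,a,b$ with $|a-b|\geq E$ such that $\pi_M(g_{u,a}g_{u,b}^*)$ is nonzero on $Me$. Then neither $g_{u,a}$ nor $g_{u,b}$ lies in $I^M_Z\Z[Q]$. Exchanging $a$ and $b$ if necessary, we may assume $|\eta(uy)-a|\geq E/2$.

Choose $\nu\in Q$ with $\eta(\nu)=a$. Apply Lemma \ref{hull} for $[\m,\m]$ to $e^{-\nu}g_{u,a}$ and to the projection of $uy-\nu$ on the span of $Q_M$. We obtain a point $x'$ in the convex hull of $W_M(uy-\supp g_{u,a})$ whose last $n-k$ coordinates lie in $\cell_{\orbit'}$. It satisfies $\eta(x')=\eta(uy)-a$, and $x'\preceq x$ by Lemma \ref{bruhat}.
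\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
As a function of $N$, the sum $S_N(x)$ is concave and nondecreasing. The sum $S_N(\gamma)$ is linear between $N_{j+1}$ and $N_j$, and constant beyond $N_1$. So it suffices to treat $N=N_j$ for $j\geq1$. We use induction on $n$.

If every $D[s,t]$ has even cardinality, we apply Lemma \ref{symbols} with $j=1$. Otherwise let $[s,t]$ be the last inner run for which $D[s,t]$ has odd cardinality. Its length is divisible by $4$. The hypothesis of Lemma \ref{symbols} holds for $j=t-2$: this run contributes two elements, earlier runs contribute none, and each later inner run contributes its whole set. This settles $N=N_j$ for all $j\geq t-2$.

Let $j<t-2$, and take $\orbit'$ and $x'$ from Lemma \ref{strip}. By \eqref{formula}, the coordinates of $\gamma$ are those of $\gamma_{\orbit'}$ together with the $k$ numbers $(m_r-1)/2$, $r\leq k$. These numbers exceed $j/2$ and have sum $E/2$. By the induction hypothesis for $\orbit'$,
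$$S_{N_j}(x)\geq S_{N_j}(x')\geq|\eta(x')|+S_{N_j-k}(\gamma_{\orbit'})\geq\frac E2+S_{N_j-k}(\gamma_{\orbit'})=S_{N_j}(\gamma).\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{main}. Indeed, put $\gamma_{n+1}=0$, and recall that $\gamma_n=0$ for $\so_{2n}$. For $x\in\cell_\orbit$, summation by parts gives
$$(x,\gamma)=\sum_N(\gamma_N-\gamma_{N+1})S_N(x)\geq\sum_N(\gamma_N-\gamma_{N+1})S_N(\gamma)=(\gamma,\gamma).$$

\section{Relation to Dynkin elements and the remaining cases}

Theorem \ref{main} and Proposition \ref{upper} give at once a description of $\gamma_\orbit$ that does not mention cells; compare \cite{MMY}.

\begin{cor}\label{shortest}
Under the hypothesis of Theorem \ref{main}, $\gamma_\orbit$ is the unique shortest $x\in\chamber$ for which $J(x)$ has associated variety $\bar\orbit$.
\end{cor}

We can now say when the minimal point is half of a Dynkin element. The answer is the one expected in \cite[\S5]{GS}.

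\begin{cor}
Let $\Lg$ be classical. The point of minimal length in $\cell_\orbit$ is half of a Dynkin element of $\g$ if and only if $\orbit$ is special. In that case the Dynkin element belongs to the smallest nilpotent orbit of $\g$ whose dual is $\orbit$.
\end{cor}

\begin{proof}
If $h$ is the Dynkin element of an orbit of $\g$, then the associated variety of $J(h/2)$ is the closure of the dual orbit \cite{BV2}, which is special. This proves one implication.

Let $\orbit$ be special. In type $A$ and in the very even case, $\orbit$ is birationally induced from a zero orbit. Then $2\gamma_\orbit$ is the Dynkin element of a regular nilpotent element in a Levi subalgebra of $\g$. In the other cases, the column lengths of odd multiplicity are even for $\spp_{2n}$ and $\so_{2n}$, and odd for $\so_{2n+1}$ \cite[\S6.3]{CM}. So the modified strings are all odd in the first two cases and all even in the third. After adding a part $1$ if necessary, the strings form the partition of an orbit of $\g$. By \eqref{formula} its Dynkin element is $2\gamma_\orbit$, and its dual is therefore $\orbit$.

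Among the orbits of $\g$ with dual $\orbit$ there is a smallest one \cite{KP}. If it were not the orbit just constructed, its Dynkin element would be strictly shorter, by \cite[\S3]{GS}. This would contradict Corollary \ref{shortest}.
\end{proof}

\begin{cor}
Outside type $A$, the point of minimal length in the region of the minimal orbit is the infinitesimal character of the Joseph ideal.
\end{cor}

\begin{proof}
The case $G_2$ is an example in \cite[\S5]{GS}. The other cases follow from Theorem \ref{main}, Proposition \ref{list} and the uniqueness of the Joseph ideal \cite{Jo1}.
\end{proof}

\begin{exam}
For $\Lg=\spp_6$, the minimal points are halves of the following vectors.
$$\begin{array}{c|c||c|c}
\orbit&2\gamma_\orbit&\orbit&2\gamma_\orbit\\ \hline
(6)&(0,0,0)&(2^3)&(2,2,0)\\
(4,2)&(1,1,0)&(2^2,1^2)&(4,2,0)\\
(3^2)&(2,1,1)&(2,1^4)&(5,3,1)\\
(4,1^2)&(3,1,0)&(1^6)&(6,4,2)
\end{array}$$
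Seven of these are the weights of the distinguished involutions tabulated in \cite{CO}. The exception is $(2,1^4)$, where that weight is $(5,3,0)$. This orbit lacks property S, and Lemma \ref{strip} supplies the missing inequality $x_1+x_2+x_3\geq\frac92$. The orbit $(2^3)$ lies in the closure of $(4,1^2)$ and yet has the shorter minimal point. So, in contrast with $N$-regions, the minimal length is not monotone in the closure order.
\end{exam}

Finally, let $\Lg$ be exceptional. By Lemma \ref{induce}, Theorem \ref{main} applies to $\orbit$ whenever the birationally rigid orbit from which it is birationally induced has property S. This can be tested with Lemma \ref{connected} or, on classical factors, with Lemma \ref{symbols} for $j=1$. Property S does fail for some orbits, for instance whenever $2\gamma_\orbit\notin Q$. For such orbits, Propositions \ref{upper} and \ref{lower} give only
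$$\tfrac12\sz{\mu}\leq\min_{x\in\cell_\orbit}\sz x\leq\sz{\gamma_\orbit}\qquad\text{for every $\mu$ occurring in $\C[\orbit]$.}$$
We have not been able to close this gap. We expect the upper bound to be exact, which would make the conjecture of \cite{GS} precise in all types.

\begin{conj}
The conclusion of Theorem \ref{main} holds for every nilpotent orbit.
\end{conj}

\begin{thebibliography}{MMY}

\bibitem[AS]{AS} P. Achar and E. Sommers, \emph{Local systems on nilpotent orbits and weighted Dynkin diagrams}, Represent. Theory 6 (2002), 190--201.

\bibitem[BV1]{BV1} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra 80 (1983), 350--382.

\bibitem[BV2]{BV2} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985), 41--110.

\bibitem[BG]{BG} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980), 245--285.

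\bibitem[Be]{Be} R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group}, Israel J. Math. 170 (2009), 185--206.

\bibitem[CO]{CO} T. Chmutova and V. Ostrik, \emph{Calculating canonical distinguished involutions in the affine Weyl groups}, Experiment. Math. 11 (2002), 99--117; arXiv:math/0106011.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[GS]{GS} P. Gunnells and E. Sommers, \emph{A characterization of Dynkin elements}, Math. Res. Lett. 10 (2003), 363--373; arXiv:math/0212089.

\bibitem[Hi]{Hi} V. Hinich, \emph{On the singularities of nilpotent orbits}, Israel J. Math. 73 (1991), 297--308.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[Jo1]{Jo1} A. Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 1--29.

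\bibitem[Jo2]{Jo2} A. Joseph, \emph{On the variety of a highest weight module}, J. Algebra 88 (1984), 238--278.

\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{A special decomposition of the nilpotent cone of a classical Lie algebra}, Ast\'erisque 173--174 (1989), 271--279.

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[L1]{L1} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem[L2]{L2} G. Lusztig, \emph{Cells in affine Weyl groups II}, J. Algebra 109 (1987), 536--548.

\bibitem[L3]{L4} G. Lusztig, \emph{Cells in affine Weyl groups IV}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989), 297--328.

\bibitem[LX]{LX} G. Lusztig and N. Xi, \emph{Canonical left cells in affine Weyl groups}, Adv. Math. 72 (1988), 284--288.

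\bibitem[MM]{MM} L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals for spin and exceptional groups}, arXiv:2109.09124.

\bibitem[MMY]{MMY} L. Mason-Brown, D. Matvieievskyi and S. Yu, \emph{Unipotent representations of complex groups and extended Sommers duality}, arXiv:2309.14853.

\bibitem[Mc1]{Mc1} W. McGovern, \emph{Rings of regular functions on nilpotent orbits and their covers}, Invent. Math. 97 (1989), 209--217.

\bibitem[Mc2]{Mc2} W. McGovern, \emph{Completely prime maximal ideals and quantization}, Mem. Amer. Math. Soc. 108 (1994), no. 519.

\bibitem[Os]{Os} V. Ostrik, \emph{On the equivariant $K$-theory of the nilpotent cone}, Represent. Theory 4 (2000), 296--305.

\bibitem[Wo]{Wo} K. D. Wong, \emph{Some calculations of the Lusztig--Vogan bijection for classical nilpotent orbits}, arXiv:1605.09575.

\end{thebibliography}

\end{document}
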